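# A short proof of the super-adiabatic theorem in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Henheik–Teufel adiabatic theorem for infinite lattice fermion systems with a uniform gap, including perturbations that close the gap. The proof uses only matrix calculus and Gronwall's inequality. It gives an operator-norm estimate that is linear in the size of the observable's support. It needs no bound on the rank or width of the gapped part of the spectrum.

## 1. Known results and what is new

Bachmann, De Roeck and Fraas [BDF] proved the first many-body adiabatic theorem with errors uniform in the volume. Monaco and Teufel [MT] extended it to fermions, and Teufel [T] allowed perturbations that close the gap. Henheik and Teufel [HT, Theorems 3.2 and 3.5] proved the infinite-volume theorem considered here. They take the theorem of [T] as given, show that its ingredients have thermodynamic limits, and then resum. See [HW] for a review.

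Related theorems assume a gap only in the bulk [HT2, BTW1]. The most streamlined proof I know is that of Becker, Teufel and Wesle [BTW1]. It relies on a separate automorphic equivalence theorem [BTW2] and, to treat slower decay, on long-range Lieb–Robinson bounds [TW]. It assumes a differentiable family of ground states, each nondegenerate in its GNS representation. It therefore does not cover the general gapped spectral parts of [HT]. I do not reprove the bulk-gap theorems.

This paper proves both theorems of [HT] without quoting any adiabatic theorem, spectral flow theorem or locality estimate. There are four simplifications.

1. **One inequality gives all propagation estimates** (Lemma 1). It also bounds the error directly, so the conjugated remainder is never re-expanded as an interaction.
2. **Locality and the thermodynamic limit are checked together, on one strictly local observable** (Lemma 3). This replaces Appendix D of [HT] and the interaction estimates imported there from [BDF, MT, T].
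3. **Driving and perturbation form a single derivation**, $D=\eta\partial_t+i\varepsilon[V,\cdot]$. One identity, (12), replaces both the spectral flow and the inverse Liouvillian of an unbounded potential.
4. **Resummation comes before the dynamics.** A single Duhamel estimate in operator norm then proves both theorems. Truncated and resummed states are never compared.

Several ideas are borrowed. The exponential ansatz and the Duhamel comparison come from [BDF, T], and the spectral filter from [HaW, BMNS]. Lemma 1 is the Lieb–Robinson argument [LR, NSY], applied to an analogue of the triple norm of interacting particle systems [Li]. Almost local terms attached to sites, and norms for them, appear in [MO, KS, BTW1]. The resummation is Borel's.

## 2. Setting and theorem

Each site of $\mathbb Z^d$ carries $\nu$ fermion modes $a_{x,i}$, and $n_x=\sum_i a_{x,i}^*a_{x,i}$. For finite $X$, let $\mathcal A_X\supset\mathcal A_X^+\supset\mathcal A_X^N$ be the CAR algebra, its even part and its number-conserving part. Let $\mathcal A$ be the norm closure of $\bigcup_X\mathcal A_X^+$. Write $L_G=i[G,\cdot]$.

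The box $\Lambda_k=\{-k,\dots,k\}^d$ carries a metric $d_k$ that encodes the boundary conditions. Diameters and closed balls $b(x,r)$ refer to $d_k$. We often omit $k$, and constants never depend on it. We use the following properties, which hold for cubes, cylinders and tori.

**(G)** We have $d_k(x,y)\le|x-y|_1$, with equality for fixed $x,y$ and large $k$. Also $|b(x,r)|\le C(1+r)^d$. For fixed $x,r$ and large $k$, $b(x,r)$ is the $\ell^1$-ball of $\mathbb Z^d$.

Let $I$ be an interval. An *interaction* is a family of self-adjoint operators $\Phi^k(t,Z)\in\mathcal A_Z^N$, for $t\in I$ and $\emptyset\ne Z\subset\Lambda_k$. Its *total* is $\sum_Z\Phi^k(t,Z)$. Inside operator expressions, an interaction stands for its total. Put

$$\|\Phi\|_m=\sup_{k,t,x}\sum_{Z\ni x}(1+\operatorname{diam}Z)^m\|\Phi^k(t,Z)\|,\qquad J_\Phi(y,z)=\sum_{Z\ni y,z}\|\Phi^k(t,Z)\|.$$

Call $\Phi$ *regular* if it is smooth in $t$, all $\|\partial_t^j\Phi\|_m$ are finite, and each $\partial_t^j\Phi^k(t,Z)$ converges as $k\to\infty$, uniformly in $t$.

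The Hamiltonian is

$$H=H_0+\varepsilon V,\qquad V=H_1+\sum_x v^k(t,x)\,n_x .$$

**(A1)** $H_0$ and $H_1$ are regular interactions. For some $\mu>0$, both satisfy $\sup_{k,t,z}\sum_y e^{\mu d_k(y,z)}J(y,z)<\infty$.

**(A2)** The potential is real and smooth in $t$, and $|\partial_t^jv^k(t,x)-\partial_t^jv^k(t,y)|\le C_j\,d_k(x,y)$ for all $j\ge0$. For each $x$, $v^k(\cdot,x)$ is independent of $k$ for large $k$.

**(A3)** For large $k$ there is a smooth family $P^k(t)\neq0$ of spectral projections of $H_0^k(t)$. The corresponding part of the spectrum has distance at least $g>0$ from the rest. The states $\omega_t^k=\operatorname{tr}(P^k(t)\,\cdot\,)/\operatorname{tr}P^k(t)$ converge on local observables to a state $\omega_t$ on $\mathcal A$.

Section 7 checks that this setting contains that of [HT]. There $\omega_t$ is called $P_*(t)$, and our generator $S$ is called $\varepsilon S$.

The *evolution generated by* $G(s)$ is $\Gamma_{t,s}A=U(t,s)^*AU(t,s)$, where $i\partial_tU(t,s)=G(t)U(t,s)$ and $U(s,s)=1$. Thus $B_s=\Gamma_{t,s}A$ solves $\partial_sB_s=-L_{G(s)}B_s$ with $B_t=A$. Let $\mathfrak U_{t,s}$ be the limit as $k\to\infty$ of the evolution generated by $H/\eta$. It exists by Lemma 2. Put $\delta=\max(\varepsilon,\eta)$.

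**Theorem.** For $\varepsilon,\eta\in[0,1]$ there is a regular interaction $S=S^{\varepsilon,\eta}$, with $\|\partial_t^jS\|_m\le C_{j,m}\delta$, such that

$$\beta_t^{\varepsilon,\eta}A=\lim_{k\to\infty}e^{iS^k(t)}Ae^{-iS^k(t)}$$

defines an automorphism of $\mathcal A$. With $\Pi_t^{\varepsilon,\eta}=\omega_t\circ\beta_t^{\varepsilon,\eta}$, the following hold.

1. For every $n\ge1$ there is $C_n$ such that, for all $\varepsilon\in[0,1]$, $\eta\in(0,1]$, $t,t_0\in I$, finite $X$ and $A\in\mathcal A_X^+$,
$$\big|\Pi^{\varepsilon,\eta}_{t_0}(\mathfrak U_{t,t_0}A)-\Pi^{\varepsilon,\eta}_t(A)\big|\le C_n\frac{\varepsilon^{n+1}+\eta^{n+1}}{\eta^{d+1}}\big(1+|t-t_0|^{d+1}\big)\,|X|\,\|A\|.\tag{1}$$
Let $f>0$ be non-increasing and decay faster than every power. Then (1) also holds for $A\in\mathcal A$, with an $f$-dependent constant, when $|X|\|A\|$ is replaced by
$$\|A\|_f=\|A\|+\sup_{l\ge1}\|A-E_{\Lambda_l}A\|/f(l).$$
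Here $E$ is the conditional expectation defined in Section 3.

2. $\beta_t^{\varepsilon,\eta}$ depends only on $H_0$, $V$ and their time derivatives at $t$.

3. If all time derivatives of $H_0$ and $V$ vanish at $t$, then $\beta_t^{\varepsilon,\eta}=\beta_t^{\varepsilon,0}$. Hence $\Pi_t^{\varepsilon,\eta}=\Pi_t^{\varepsilon,0}$.

4. If in addition $V(t)=0$, then $\beta_t^{\varepsilon,\eta}=\mathrm{id}$. Hence $\Pi_t^{\varepsilon,\eta}=\omega_t$.

5. For $n\ge1$ and $\eta>0$ there is a cocycle of automorphisms $\alpha_{t,t_0}=\alpha^{\varepsilon,\eta}_{n;t,t_0}$ with $\omega_{t_0}\circ\alpha_{t,t_0}=\omega_t$. With $T=|t-t_0|/\eta$, it satisfies, for $A\in\mathcal A_X^+$,
$$\|\beta_{t_0}\mathfrak U_{t,t_0}A-\alpha_{t,t_0}\beta_tA\|\le C_n\,\delta^{n+1}\,T(1+T)^d\,|X|\,\|A\|.\tag{2}$$

Items 1–4 are [HT, Theorem 3.2], with $|X|$ in place of $|X|^2$. In items 2–4, $H_0$ and $V$ may be read either as the finite-volume operators or as the limiting interactions. As in [HT], the filter function and the resummation thresholds are fixed once and for all.

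Applying any state $\rho_0$ to (2) gives [HT, Theorem 3.5] for the states $\rho_0\circ\alpha_{t,t_0}\circ\beta_t$. This is the order of composition used in the proof there.

## 3. One propagation estimate

For even $B$ in a box, set

$$\nabla_yB=\sum_{i=1}^\nu\big(\|[a_{y,i},B]\|+\|[a_{y,i}^*,B]\|\big),\qquad M_w(B)=\sum_yw(y)\nabla_yB.$$

Write $M$ for $M_w$ with $w=1$. We have $\nabla_yB\le4\nu\|B\|$, and $\nabla_yB=0$ outside the support of $B$.

Let $\xi$ be one of the Majorana unitaries $a_{y,i}+a^*_{y,i}$ or $i(a_{y,i}-a^*_{y,i})$. The contraction $B\mapsto\frac12(B+\xi B\xi)$ deletes the even Majorana monomials containing $\xi$ and fixes the other even ones. It changes $B$ by $\frac12\|[\xi,B]\|$ in norm.

Let $E_Y$ be the product of these maps over all $\xi$ at sites outside $Y$. On even operators it is the orthogonal projection onto $\mathcal A_Y^+$ for the trace inner product. Hence it is independent of the ambient box, extends to $\mathcal A$, and preserves self-adjointness and number conservation. Telescoping the product gives

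$$\|B-E_YB\|\le\sum_{y\notin Y}\nabla_yB.\tag{3}$$

Any $O\in\mathcal A_Z$, even or not, commutes with $E_{\Lambda_k\setminus Z}B$. Therefore

$$\|[O,B]\|\le2\|O\|\sum_{z\in Z}\nabla_zB,\qquad\text{and so}\qquad\|[\Phi,B]\|\le2\|\Phi\|_0\,M(B).\tag{4}$$

**Lemma 1.** Let $G(s)=\sum_Z\Phi(s,Z)+\sum_xu(s,x)n_x$ have continuous terms, with $u$ real. Let $B_s$ be an even solution of $\partial_sB_s=-L_{G(s)}B_s$. Suppose $w>0$ and $\sum_yw(y)J_\Phi(y,z)\le\lambda w(z)$ for all $s,z$. Then

$$M_w(B_s)\le e^{8\nu\lambda|s-s'|}M_w(B_{s'}).$$

*Proof.* Let $a^\#$ be $a_{y,i}$ or $a_{y,i}^*$, and put $O_s=[a^\#,B_s]$. The Jacobi identity gives

$$\partial_sO_s=-i[G,O_s]\mp iu(s,y)O_s-i\sum_{Z\ni y}\big[[a^\#,\Phi(s,Z)],B_s\big].$$

The first two terms generate isometries. By (4), the last has norm at most $4\sum_zJ_\Phi(y,z)\nabla_zB_s$. Apply variation of constants, multiply by $w(y)$, and sum over $a^\#$ and $y$. This yields

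$$M_w(B_s)\le M_w(B_{s'})+8\nu\lambda\Big|\int_{s'}^sM_w(B_\sigma)\,d\sigma\Big|.$$

Gronwall's inequality finishes the proof. ∎

We use three weights. For $w=1$ and for $w=1+d_k(0,\cdot)$, one can take $\lambda=C\|\Phi\|_{d+1}$. Indeed, $w(y)\le w(z)(1+\operatorname{diam}Z)$ for $y,z\in Z$, and $|Z|\le C(1+\operatorname{diam}Z)^d$.

The third weight is $w=e^{\mu d_k(\cdot,X)}$, for which (A1) supplies $\lambda$. Let $A'$ be obtained by evolving $A\in\mathcal A_X^+$ with a frozen $H_0(t)$ for time $\pm T$, or with $H/\eta$ for time $\pm\eta T$. Then, for a constant $c>0$ and all $\rho\ge0$,

$$\sum_{y:\,d_k(y,X)\ge\rho}\nabla_yA'\le4\nu|X|\,\|A\|\,e^{cT-\mu\rho}.\tag{5}$$

Take $\rho=cT/\mu$ and use $\nabla_yA'\le4\nu\|A\|$ at the remaining sites. This gives

$$M(A')\le C(1+T)^d\,|X|\,\|A\|.\tag{6}$$

**Lemma 2.** Let $G^k$ be as in Lemma 1, with $\Phi$ regular and each $u^k(\cdot,x)$ independent of $k$ for large $k$. Then its evolutions $\Gamma^k$ converge on local observables to a cocycle $\Gamma$ of automorphisms of $\mathcal A$. The limit depends only on the limiting terms of $G^k$. Moreover,

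$$B^k\in\mathcal A^+_{\Lambda_k},\quad B^k\to B\qquad\Longrightarrow\qquad\Gamma^kB^k\to\Gamma B.\tag{7}$$

For frozen generators, $e^{sL_{\Phi^k(t)}}A$ converges uniformly in $t$ for each $s$ and local $A$.

*Proof.* Fix a local $A$ and take $\rho$ large. Let $G_\rho$ consist of the terms of $G$ supported in $b(0,\rho)$, and let $A_s$ be the evolution of $A$ under $G_\rho$. It commutes with the omitted potential terms.

Put $w=1+d_k(0,\cdot)$. If $Z\not\subset b(0,\rho)$ and $z\in Z$, then $\rho\le w(z)(1+\operatorname{diam}Z)$. By (4) and Lemma 1,

$$\|[G-G_\rho,A_s]\|\le2\rho^{-1}\|\Phi\|_1M_w(A_s)\le C_A/\rho$$

on bounded time intervals. By Duhamel's formula, the full and truncated evolutions of $A$ differ by $O(1/\rho)$, uniformly in $k$.

For fixed $\rho$ and large $k$, the truncated evolution solves a linear ODE in a fixed finite-dimensional algebra, with uniformly convergent coefficients. Hence $\Gamma^kA$ converges. For frozen generators, every step is uniform in $t$.

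The limit extends to an isometric $*$-homomorphism of $\mathcal A$. Approximating $B$ by a local operator gives (7). By (7), the composition law passes to the limit, and this also gives invertibility. ∎

## 4. Densities

A *density* is a family $B=(B_x^k(t))_{x\in\Lambda_k}$ of self-adjoint elements of $\mathcal A_{\Lambda_k}^N$, smooth in $t$. Its total is $\sum_xB_x^k(t)$. Put $\Delta_{x,0}=E_{\{x\}}$ and $\Delta_{x,r}=E_{b(x,r)}-E_{b(x,r-1)}$ for integers $r\ge1$. Define

$$|A|_{x,m}=\sum_{r\ge0}(1+r)^m\|\Delta_{x,r}A\|,\qquad|B|_m=\sup_{k,t,x}|B_x^k(t)|_{x,m}.$$

Then $\|A\|\le|A|_{x,0}$, and

$$|A|_{x,m}\le C_m(1+r)^{m+1}\|A\|\qquad\text{for }A\in\mathcal A^+_{b(x,r)}.\tag{8}$$

Let $\mathfrak g_0$ consist of the densities for which all $|B|_m$ are finite and each $B_x^k(t)$ converges as $k\to\infty$, uniformly in $t$. Let $\mathfrak g_j$ consist of those whose derivatives of order at most $j$ lie in $\mathfrak g_0$. We work in $\mathfrak g=\bigcap_j\mathfrak g_j$, with the increasing seminorms $|B|_{(m)}=\max_{j\le m}|\partial_t^jB|_m$.

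Regular interactions and elements of $\mathfrak g$ are converted into each other by

$$B_x=\sum_{Z\ni x}\frac{\Phi(Z)}{|Z|},\qquad\text{respectively}\qquad\Phi(Z)=\sum_{(x,r):\,b(x,r)=Z}\Delta_{x,r}B_x.$$

Both conversions preserve totals and commute with $\partial_t$. By (8) and the volume bound, they satisfy

$$|B|_m\le C\|\Phi\|_{m+1},\qquad\text{respectively}\qquad\|\Phi\|_m\le C|B|_{m+d+2}.\tag{9}$$

Both also preserve convergence. In the first sum, sets of diameter above $\rho$ contribute $O(1/\rho)$, and by (G) the others eventually lie in a fixed finite set. In the second sum, for fixed $Z$ and large $k$, the pairs $(x,r)$ form a fixed finite set and their $\Delta_{x,r}$ do not depend on $k$.

Linear maps on operators act on densities term by term. For a density $B$, $L_B$ is formed with its total. Put $\tau_s=e^{sL_{H_0(t)}}$.

**Lemma 3.** The maps $\partial_t$, $L_{H_0}$, $L_V$ and $(B,B')\mapsto L_BB'$ take values in $\mathfrak g$ and are continuous on $\mathfrak g$. So is $\int W(s)\tau_s\,ds$, for real $W$ with all absolute moments finite.

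These operations are local in time. That is, the $k\to\infty$ limits of the output and its derivatives at $t$ are determined by those of the inputs, $H_0$ and $V$ at $t$.

*Proof.* **Step 1: reduction to local observables.** Let $\mathcal T^k(t)$ be linear maps on $\mathcal A^N_{\Lambda_k}$ that preserve adjoints and are smooth in $t$. Suppose that $\mathcal T^k(t)A$ converges uniformly in $t$ for each local number-conserving $A$, and that for all $m$

$$|\mathcal TA|_{x,m}\le c_m(1+r)^{m+d+2}\|A\|\qquad\text{for }A\in\mathcal A^N_{b(x,r)}.\tag{10}$$

For $B\in\mathfrak g_0$, write $\mathcal TB_x=\sum_r\mathcal T\Delta_{x,r}B_x$. The triangle inequality gives $|\mathcal TB|_m\le c_m|B|_{m+d+2}$.

The terms with $r>\rho$ have total norm at most $c_0|B|_{d+3}/\rho$. Each remaining term converges uniformly in $t$, because $\Delta_{x,r}B_x^k(t)$ is bounded and converges uniformly in a fixed finite-dimensional space. So $\mathcal T$ maps $\mathfrak g_0$ continuously into itself. The limit of $\mathcal TB$ at $t$ is determined by the limits of $\mathcal T$ and $B$ at $t$.

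**Step 2: three checks.** Let $A\in\mathcal A^N_{b(x,r)}$.

*A regular interaction $\Phi$.* Only sets $Z$ meeting $b(x,r)$ contribute to $L_\Phi A$, and $[\Phi(Z),A]$ is supported in $b(x,r+\operatorname{diam}Z)$. So (8) gives (10) with $c_m=C\|\Phi\|_{m+1}$. Convergence holds because sets of diameter above $\rho$ contribute $O(1/\rho)$.

*The potential, or any of its time derivatives.* Since $A$ conserves particle number,

$$\Big[\sum_yv(y)n_y,A\Big]=\sum_{y\in b(x,r)}\big(v(y)-v(x)\big)[n_y,A].$$

This is supported in $b(x,r)$ and has norm at most $C(1+r)^{d+1}\|A\|$, so (8) gives (10). For fixed $A$ it is eventually independent of $k$.

*The map $\tau_s$.* By (3) and (5), for $\ell\ge r+1$,

$$\|\Delta_{x,\ell}\tau_sA\|\le\|(1-E_{b(x,\ell-1)})\tau_sA\|\le C(1+r)^d\|A\|\,e^{c|s|-\mu(\ell-1-r)}.$$

Use this for $\ell>1+r+c|s|/\mu$, and the bound $2\|A\|$ for the other $\ell$. This gives (10) with $c_m=C(1+|s|)^{m+1}$. Convergence is Lemma 2.

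**Step 3: derivatives.** The Leibniz rule and (9) now give the claims about commutators. For $\tau_s$, use

$$\partial_t(\tau_sB)=\tau_s\dot B+\int_0^s\tau_{s-u}L_{\dot H_0}\tau_uB\,du.$$

By induction on $j$, $\tau_s$ is continuous on $\mathfrak g_j$, with constants polynomial in $|s|$. Here integrals preserve the bounds by the triangle inequality, and preserve convergence in $k$ by dominated convergence. The same applies to the integral against $W$. All these formulas involve only the single time $t$, which proves locality in time. ∎

## 5. Construction of $S$

### The filter

Choose a real even Schwartz function $\varphi$ with $\int\varphi=1$ and $\int\varphi(s)e^{is\lambda}ds=0$ for $|\lambda|\ge g$. Set

$$\mathcal Q=\int\varphi(s)\tau_s\,ds,\qquad\mathcal I=-\int\varphi(s)\int_0^s\tau_u\,du\,ds.$$

Lemma 3 applies to both, with $W(u)=-\operatorname{sgn}(u)\int_{|u|}^\infty\varphi$ in the case of $\mathcal I$. The fundamental theorem of calculus gives

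$$L_{H_0}\mathcal I=\mathcal IL_{H_0}=1-\mathcal Q.\tag{11}$$

On matrices, both maps commute with left and right multiplication by $P=P^k(t)$. By the gap, $\mathcal Q$ annihilates the off-diagonal blocks with respect to $P$. In particular, $[\mathcal QB,P]=0$ for every $B$.

Regard $H_0$ as a density and define

$$D=\eta\,\partial_t+\varepsilon L_V,\qquad K=\mathcal IDH_0\in\mathfrak g.$$

On matrix-valued functions of $t$, $D$ is a derivation. Applying it to $P^2=P$ shows that $DP$ is off-diagonal, so $\mathcal QDP=0$. Applying it to $[H_0,P]=0$ gives $L_{H_0}DP=-i[DH_0,P]$. Now apply $\mathcal I$ and use (11):

$$DP=-i[K,P].\tag{12}$$

### The formal series

Consider a formal series $S=\sum_{l\ge1}S_l$, where $S_l=\sum_{p+q=l}\varepsilon^p\eta^qS_{pq}$ and $S_{pq}\in\mathfrak g$. Put

$$F=-K-DS-\sum_{j\ge1}\frac{L_S^j(L_{H_0}+D)S}{(j+1)!}.$$

Both $K$ and $D$ have degree one in $(\varepsilon,\eta)$. So the degree-$l$ part $F_l$ involves only $S_1,\dots,S_{l-1}$, and we can define recursively

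$$S_l=\mathcal IF_l.$$

All coefficients lie in $\mathfrak g$ by Lemma 3. By (11), $F_l-L_{H_0}S_l=\mathcal QF_l$. In other words, as formal series,

$$-K-\sum_{j\ge0}\frac{L_S^j(L_{H_0}+D)S}{(j+1)!}=\sum_{l\ge1}\mathcal QF_l.\tag{13}$$

### Resummation

Choose $0<\theta_l\le2^{-l}$ with $\theta_l\sum_{p+q=l}|S_{pq}|_{(l)}\le2^{-l}$. In degree $l$, keep the monomial $\varepsilon^lS_{l0}$ if $\varepsilon\le\theta_l$, and keep those with $q\ge1$ if $\delta\le\theta_l$.

From now on, $S=S^{\varepsilon,\eta}$ is the sum of the kept monomials. Only finitely many of them are nonzero, so $S\in\mathfrak g$. For every $n\ge0$,

$$S=S_1+\dots+S_n+O(\delta^{n+1})\quad\text{in every seminorm of }\mathfrak g.\tag{14}$$

To see this, fix the seminorm $|\cdot|_{(m)}$. The kept monomials of degree $l\ge\max(m,n+2)$ contribute at most $2^{-l}\delta^{l-1}\le2^{-l}\delta^{n+1}$. The finitely many others of degree above $n$ are $O(\delta^{n+1})$. A monomial of degree $l\le n$ is dropped only if $\delta>\theta_l$, and it is then bounded by $C(\delta/\theta_l)^{n+1}$.

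By (9) and the case $n=0$ of (14), $S$ gives a regular interaction with the bounds stated in the theorem. Lemma 2 then gives $\beta_t$.

## 6. Proof of the theorem

**Item 5.** Fix $n\ge1$ and $\eta>0$, and work first in a large finite box. Let $\alpha$ be the evolution generated by $G/\eta$, where

$$G=H+K+\sum_{l\le n}\mathcal QF_l.$$

By (12), $\eta\dot P+i[G,P]=0$. So the propagator of $G/\eta$ carries $P(t_0)$ to $P(t)$, and $\omega^k_{t_0}\circ\alpha_{t,t_0}=\omega^k_t$.

Put $A_s=\mathfrak U_{t,s}A$ and $B_s=e^{L_{S(s)}}A_s$. Then $\eta\,\partial_sB_s=-i[\tilde H,B_s]$, where

$$\tilde H=e^{iS}He^{-iS}+i\eta(\partial_se^{iS})e^{-iS}=H-\int_0^1e^{uL_S}\Omega\,du,\qquad\Omega=(L_{H_0}+D)S.$$

Taylor's formula gives

$$\tilde H-G=R-\int_0^1\frac{(1-u)^n}{n!}\,e^{uL_S}R'\,du,$$

with

$$R=-K-\sum_{j=0}^{n-1}\frac{L_S^j\Omega}{(j+1)!}-\sum_{l\le n}\mathcal QF_l,\qquad R'=L_S^n\Omega.$$

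Both $R$ and $R'$ are $O(\delta^{n+1})$ in $\mathfrak g$. For $R'$ this follows from Lemma 3, since it contains $n+1$ factors $S=O(\delta)$. In $R$, replacing $S$ by $S_1+\dots+S_n$ costs $O(\delta^{n+1})$, by (14) and Lemma 3. What remains is a polynomial in $(\varepsilon,\eta)$, and by (13) it has no terms of degree at most $n$.

Move the conjugation from $R'$ to the observable:

$$\|[e^{uL_S}R',B_s]\|=\|[R',e^{(1-u)L_S}A_s]\|.$$

Lemma 1 with $w=1$ gives $M(e^{uL_S}A_s)\le CM(A_s)$ for $u\in[0,1]$. Hence (4), (9) and (6) give, for $s$ between $t_0$ and $t$,

$$\|[\tilde H-G,B_s]\|\le C\delta^{n+1}M(A_s)\le C_n\delta^{n+1}(1+T)^d|X|\,\|A\|.$$

Now integrate

$$\partial_s(\alpha_{s,t_0}B_s)=\frac i\eta\,\alpha_{s,t_0}[G-\tilde H,B_s]$$

from $t_0$ to $t$. The endpoint values are $\beta_{t_0}\mathfrak U_{t,t_0}A$ and $\alpha_{t,t_0}\beta_tA$. This proves (2) in the box.

Lemma 2 applies to $H/\eta$, $G/\eta$ and the frozen generators $S(t)$. By (7), estimate (2) passes to the limit. So does the identity for the states, because $\omega_t^k(B^k)\to\omega_t(B)$ whenever $B^k\to B$ in norm.

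**Item 1.** Apply $\omega_{t_0}$ to (2) and use

$$T(1+T)^d\le2^d\eta^{-d-1}(1+|t-t_0|^{d+1}).$$

This gives (1). If $\|A\|_f<\infty$, write

$$A=E_{\Lambda_1}A+\sum_{l\ge1}(E_{\Lambda_{l+1}}-E_{\Lambda_l})A.$$

The $l$-th term of the series has norm at most $2f(l)\|A\|_f$. Apply (1) to each term and use $\sum_lf(l)|\Lambda_{l+1}|<\infty$.

**Items 2–4.** By Lemma 3, the limit of each $S_{pq}(t)$ is determined by the limits of $H_0$, $V$ and their derivatives at $t$. By Lemma 2, so is $\beta_t$. This proves item 2.

If these derivatives vanish, we may therefore compute the limits of the $S_{pq}(t)$ with $H_0$ and $V$ frozen at time $t$. All densities in the recursion are then constant in time, and $D$ acts on them as $\varepsilon L_V$. Thus $S_{pq}=0$ for $q\ge1$. The rule for keeping $\varepsilon^lS_{l0}$ does not involve $\eta$, so item 3 follows.

If also $V(t)=0$, we may compute with $V\equiv0$. Then $K=0$ and all $S_l=0$, which proves item 4.

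The totals obey the same recursion in each box. So the argument applies equally when the hypotheses are stated for the finite-volume operators. ∎

## 7. Agreement with the conventions of [HT]

**Geometry.** In [HT], $d_k(x,y)\le|x-y|_1$, with equality when $|x-y|_1\le k$. Cutting $\Lambda_k$ into at most $(2d)^d$ boxes of $\ell^1$-diameter at most $k$ gives the volume bound.

The last clause of (G) is implicit in [HT]. It is forced by their Proposition 2.2, which defines $\mathfrak U$. If it failed, there would be $x$, $r$ and, for infinitely many $k$, sites $y_k$ with $d_k(x,y_k)\le r$ and $|x-y_k|_1>k$. Hopping between $x$ and $y_k$ would then satisfy the hypotheses of that proposition, but its evolution of $n_x$ would have no limit.

**Hypotheses.** The interaction norms of [HT] are

$$\|\Phi\|_{\zeta,n}=\sup_{k,x,y}\frac{(1+d_k(x,y))^{d+1}}{\zeta(d_k(x,y))}\sum_{Z\ni x,y}(\operatorname{diam}Z)^n\|\Phi^k(Z)\|.$$

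They are assumed bounded in $t$ for all $n$, with $\zeta(r)=e^{-\mu r}$ for $H_0$ and $H_1$, and with rapidly decaying $\zeta$ for their derivatives. Taking $x=y$ bounds our norms $\|\partial_t^j\Phi\|_m$. Taking $n=0$ and summing over $y$ gives the exponential condition in (A1).

Their thermodynamic limit tests finitely many sets $Z$ at a time, so it is our termwise convergence. Their assumption on the potential gives (A2). Their gap and convergence assumptions give (A3), where smoothness of $P^k$ follows from the Riesz formula.

**The generator.** Conversely, every regular interaction $\Phi$, and in particular $S$, belongs to their class $\mathcal B_{I,\mathcal S,\infty}$. Put

$$\rho_m=2^m\Big(1+\max_{j\le m}\|\partial_t^j\Phi\|_{2m}\Big),\qquad\zeta(r)=\prod_{m\ge1}(1+r/\rho_m)^{-1}.$$

This $\zeta$ is positive, non-increasing and rapidly decaying, and $\zeta(r+s)\ge\zeta(r)\zeta(s)$, as [HT] requires. Telescoping the product gives $1/\zeta(r)\le1+\sum_m(1+r)^m/\rho_m$. Hence, for all $j$ and $n$,

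$$\sup_t\|\partial_t^j\Phi\|_{\zeta,n}\le\|\partial_t^j\Phi\|_{n+d+1}+\sum_{m\ge1}\frac{\|\partial_t^j\Phi\|_{m+n+d+1}}{\rho_m}<\infty.$$

The limiting interaction inherits these bounds by Fatou's lemma. So $S$ is a sum of local terms with a thermodynamic limit, and $\beta_t$ is a near-identity automorphism in the sense of [HT].
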